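\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,citecolor=cyan]{hyperref}

\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\newword}[1]{\textbf{\emph{#1}}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}

\title[Perfectly clustering words and band bricks]{An elementary approach to perfectly clustering words and band bricks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove from the definitions the theorem of Dequ\^ene, Lapointe, Palu, Plamondon, Reutenauer and Thomas that relates perfectly clustering words to band bricks. We also obtain their bound on the number of compatible band bricks, and with it Lapointe's conjecture, by counting centres of symmetry.
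\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

On two letters, the primitive words with a weakly decreasing Burrows--Wheeler transform are the conjugates of Christoffel words \cite{MRS}. Simpson and Puglisi \cite{PS} studied the same condition on larger alphabets, where it defines the perfectly clustering words. Dequ\^ene, Lapointe, Palu, Plamondon, Reutenauer and Thomas \cite{DLPPRT} discovered that these words describe bricks over a gentle algebra, and used this to settle a conjecture of Lapointe \cite{L2020}.

This article gives short proofs of these results. The proofs use no outside theorem; the references are there for definitions and attribution. We begin with the statements.

\subsection{Perfectly clustering words}
The words $uv$ and $vu$ are said to be \newword{conjugate}. A non-empty word is \newword{primitive} if it is not a proper power. Given a primitive word $w$ on an ordered alphabet, sort its conjugates lexicographically. Their last letters, in this order, spell the \newword{Burrows--Wheeler transform} $BW(w)$. We call $w$ \newword{perfectly clustering} when $BW(w)$ is weakly decreasing. For instance, $BW(223)=322$ and $BW(2233)=3232$, so $223$ is perfectly clustering and $2233$ is not.

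\subsection{The algebra \texorpdfstring{$\Lambda_n$}{Lambda n}}
Fix an algebraically closed field $k$. The quiver $Q_n$ has vertices $1,\dots,n$ and two arrows $\alpha_i,\beta_i\colon i+1\to i$ for each $1\le i<n$. Paths are composed from right to left, and $\Lambda_n$ is the quotient of $kQ_n$ by the relations
\[
\beta_i\alpha_{i+1}=0,\qquad \alpha_i\beta_{i+1}=0 .
\]
Certain closed walks $z$ in $Q_n$ give rise to \newword{band modules} $B_{z,m,\lambda}$, with $m\ge1$ and $\lambda\in k^\times$ \cite{BR}; they are recalled in Section~\ref{ssec:bands}. Letting $\lambda$ vary gives a \newword{one-parameter family}. A module is a \newword{brick} if all its endomorphisms are scalar.

\subsection{From words to bricks}
For $2\le i\le n$, put $z_i=\alpha_1\cdots\alpha_{i-1}\beta_{i-1}^{-1}\cdots\beta_1^{-1}$, and let $\varphi$ be the substitution $i\mapsto z_i$. The letter $1$ would give the trivial walk, so the alphabet is $\{2,\dots,n\}$, as in \cite[Theorem 5.12]{DLPPRT}.

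\begin{thm}[\cite{DLPPRT}; see Section~\ref{ssec:link}]\label{thm:main}
Let $w$ be a primitive word on $\{2,\dots,n\}$ and let $\lambda\in k^\times$. Then $B_{\varphi(w),1,\lambda}$ is a brick if and only if $w$ is perfectly clustering.
\end{thm}

The original proof combines Krause's description of morphisms between band modules \cite{Krause} with curves on a surface, a Dyck path model and the Gessel--Reutenauer bijection. Sengupta and Kuber \cite{SK,KS} removed the geometry and extended the result to string algebras, still starting from Krause's theorem. Their argument in \cite{SK} is the closest to ours. They encode a band by its peaks and valleys. We record all the vertices it visits, and the equations for a morphism then become simple enough to solve on sight.

\subsection{Consequences for modules}
Two bricks are \newword{compatible} if there is no non-zero morphism between them in either direction.

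\begin{thm}[\cite{DLPPRT}; see Section~\ref{ssec:max}]\label{thm:max}
The largest possible number of pairwise compatible band bricks of $\Lambda_n$, taken from distinct one-parameter families, is $\lfloor n/2\rfloor=\lceil (n-1)/2\rceil$.
\end{thm}

In \cite{DLPPRT}, this rests on the Euler form, the Auslander--Reiten formula, and a linear independence statement drawn from work of Gei\ss, Labardini-Fragoso and Schr\"oer. We use the pigeonhole principle instead: each band brick has two centres of symmetry, and no two centres lie over the same vertex of $Q_n$.

This argument has two antecedents. Simpson and Puglisi \cite[Theorem 4.3]{PS} showed that a perfectly clustering word is conjugate to its reversal; we extend this to all band bricks. Counting centres is a combinatorial version of the fact that, on a translation surface in a hyperelliptic component, each cylinder is preserved by the involution and contains two of its fixed points \cite{DU,Lindsey}.

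\subsection{Consequences for words}
The Gessel--Reutenauer map $\Phi$ \cite{GR}, recalled in Section~\ref{ssec:lapointe}, sends a word to a multiset of conjugacy classes. Lapointe conjectured the following bound for the number of distinct lengths of these classes.

\begin{corollary}[\cite{DLPPRT}; see Section~\ref{ssec:lapointe}]\label{cor:words}
For all integers $a_2,\dots,a_n\ge0$, the multiset $\Phi(n^{a_n}\cdots2^{a_2})$ contains at most $\lceil (n-1)/2\rceil$ distinct conjugacy classes.
\end{corollary}

Ferenczi and Zamboni \cite{FZ} recently gave a proof without modules. They show that the vectors of letter counts are linearly independent and isotropic for a skew-symmetric form. Their method applies to all discrete interval exchanges. Ours is specific to the symmetric case at hand, but it needs neither the form nor the independence.

\section{Band modules of \texorpdfstring{$\Lambda_n$}{Lambda n}}

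\subsection{Periodic words}
We extend a non-empty word $x=x_0\cdots x_{r-1}$ periodically, so that $x_p$ is defined for all $p\in\bZ$. A \newword{factor} of $x$ always means a factor, of any length, of this periodic sequence. If $x$ is primitive, then $r$ is its least period. Hence two primitive words whose sequences agree up to a shift are conjugate.

\begin{definition}
A \newword{conflict} of $x$ with $y$ consists of a factor $aub$ of $x$ and a factor $a'ub'$ of $y$, where $a<a'$ and $b<b'$ are letters. The word $u$ is its \newword{core}. The conflict is \newword{proper} if its core is non-empty.
\end{definition}

\begin{definition}
A \newword{profile} is a primitive word $x$ on $\{1,\dots,n\}$ such that $|x_{p+1}-x_p|=1$ for all $p\in\bZ$. It \newword{rises} at $p$ if $x_p<x_{p+1}$, and \newword{falls} at $p$ otherwise.
\end{definition}

\subsection{Band representations}\label{ssec:bands}
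A \newword{band} is a primitive closed walk in the arrows and their formal inverses, no power of which contains a letter next to its inverse, a relation, or the inverse of a relation. Rotating or inverting a band does not change the families of modules it defines.

In $Q_n$, these rules prevent a letter $\alpha_i$ or $\beta_i^{-1}$ from standing next to a letter $\beta_j$ or $\alpha_j^{-1}$. After inverting it if necessary, a band is therefore a word in the $\alpha_i$ and $\beta_i^{-1}$. Listing its vertices from left to right gives a profile, which rises along each $\alpha_i$ and falls along each $\beta_i^{-1}$. Every profile comes from exactly one such band.

We view a $\Lambda_n$-module as a vector space graded by the vertices, with the two operators $\alpha=\sum\alpha_i$ and $\beta=\sum\beta_i$. Let $z$ be a band with profile $x$ of length $r$. The module $B_{z,1,\lambda}$, which we also denote by $M(x,\lambda)$, has a basis $(\epsilon_p)_{p\in\bZ/r\bZ}$ with $\epsilon_p$ in degree $x_p$. Put $c_0=\lambda$, and $c_p=1$ for the other residues $p$. Then
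\[
\alpha\epsilon_{p+1}=c_p\epsilon_p\ \text{ if $x$ rises at $p$},\qquad
\beta\epsilon_p=c_p^{-1}\epsilon_{p+1}\ \text{ if $x$ falls at $p$},
\]
and $\alpha$ and $\beta$ vanish on basis vectors in all other cases.

To obtain $B_{z,m,\lambda}$, replace each line $k\epsilon_p$ by $k^m$ and $\lambda$ by a Jordan block. For $m>1$, the nilpotent part of this block, acting on every copy of $k^m$, is a non-scalar endomorphism. So every band brick has the form $M(x,\lambda)$.

\subsection{Morphisms}
The following is a special case of Krause's theorem \cite{Krause}. We prove it directly.

\begin{proposition}\label{prop:hom}
Let $x,y$ be profiles and let $\lambda,\mu\in k^\times$.
\begin{enumerate}
\item $M(x,\lambda)$ is a brick if and only if $x$ has no proper conflict with itself.
\item If $x$ and $y$ are not conjugate, then $\Hom(M(x,\lambda),M(y,\mu))=0$ if and only if $x$ has no proper conflict with $y$.
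\end{enumerate}
\end{proposition}

\begin{proof}
We treat both parts together, taking $(y,\mu)=(x,\lambda)$ in (1). Let $\eta_q$ and $d_q$ be the basis vectors and scalars of $M(y,\mu)$, and consider a linear map $f(\epsilon_p)=\sum_qf_{p,q}\eta_q$. Call $(p,q)$ a \emph{match} if $x_p=y_q$. The map $f$ respects the grading if and only if $f_{p,q}=0$ away from the matches.

Compare the coefficients of $\eta_q$ in $f\alpha\epsilon_{p+1}$ and $\alpha f\epsilon_{p+1}$, and those of $\eta_{q+1}$ in $f\beta\epsilon_p$ and $\beta f\epsilon_p$. We find that $f$ commutes with $\alpha$ and $\beta$ if and only if the following holds for every $(p,q)$:
\[
\begin{array}{c|cc}
 & y\text{ rises at }q & y\text{ falls at }q\\ \hline
x\text{ rises at }p & c_pf_{p,q}=d_qf_{p+1,q+1} & f_{p,q}=0\\
x\text{ falls at }p & f_{p+1,q+1}=0 & c_pf_{p,q}=d_qf_{p+1,q+1}
\end{array}
\]
Each equation involves only one diagonal $\{(p+t,q+t):t\in\bZ\}$, so we can solve the system one diagonal at a time.

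By primitivity, the only diagonal made entirely of matches is the main diagonal in case (1). There the equations read $f_{p,p}=f_{p+1,p+1}$, and they give the scalar maps.

On any other diagonal, the matches split into maximal runs. A run spells a non-empty word $u$, which appears as $aub$ in $x$ and as $a'ub'$ in $y$, with $a\ne a'$ and $b\ne b'$. Inside the run, $x$ and $y$ move in the same direction, so the table makes each entry a fixed non-zero multiple of the first. At the two ends they move in opposite directions. The table then forces the first entry to vanish if $a>a'$, forces the last to vanish if $b>b'$, and imposes nothing else on the run. Thus a run supports a non-zero solution exactly when $a<a'$ and $b<b'$, that is, when it is the core of a conflict. Every proper conflict arises from such a run, and both statements follow.
\end{proof}

\section{Perfectly clustering words}

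\subsection{The Burrows--Wheeler transform and conflicts}
The next criterion is well known; see \cite[Proposition 5.4]{DLPPRT} or the order condition in \cite{FZ}.

\begin{lemma}\label{lem:bw}
A primitive word $w$ is perfectly clustering if and only if it has no conflict with itself.
\end{lemma}

\begin{proof}
The conjugate of $w$ that starts at position $p$ ends with $w_{p-1}$. So $w$ fails to be perfectly clustering exactly when, for some $p$ and $q$, we have
\[
w_{p-1}<w_{q-1}\qquad\text{and}\qquad w_pw_{p+1}\cdots<w_qw_{q+1}\cdots .
\]
The second inequality says that the two sequences begin with $ub$ and $ub'$ for some word $u$ and letters $b<b'$. Together, the two inequalities describe a conflict.
\end{proof}

\subsection{Perfectly clustering words give the bricks}\label{ssec:link}
Let $h$ be the substitution that replaces a letter $a\ge2$ by the \newword{tent}
\[
h(a)=1\,2\cdots(a-1)\,a\,(a-1)\cdots2 .
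\]
Thus $h(2)=12$ and $h(3)=1232$. We recover $w$ from $h(w)$ by cutting before each $1$. It follows that $h$ preserves primitivity, and that it sends non-conjugate words to non-conjugate words. For primitive $w$, the word $h(w)$ is the profile of the band $\varphi(w)$.

\begin{lemma}\label{lem:tent}
Let $v,w$ be non-empty words on $\{2,\dots,n\}$. Then $v$ has a conflict with $w$ if and only if $h(v)$ has a proper conflict with $h(w)$.
\end{lemma}

\begin{proof}
For letters $a,b\ge 2$ and a possibly empty word $u$ on $\{2,\dots,n\}$, put
\begin{equation}\label{eq:core}
U=a\,(a-1)\cdots2\;\,h(u)\;\,1\,2\cdots b .
\end{equation}
Cutting before each $1$ shows that:
\begin{itemize}
\item $(a-1)\,U\,(b-1)$ is a factor of $h(v)$ if and only if $aub$ is a factor of $v$;
\item $(a+1)\,U\,(b+1)$ is a factor of $h(w)$ if and only if $a'ub'$ is a factor of $w$ for some $a'>a$ and $b'>b$.
\end{itemize}
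It remains to see that the core $U$ of any proper conflict of $h(v)$ with $h(w)$ has the form \eqref{eq:core}. Let $a$ and $b$ be its first and last letters. Since neighbouring letters differ by one, the conflict consists of $(a-1)\,U\,(b-1)$ and $(a+1)\,U\,(b+1)$. The first word shows that $a,b\ge2$. The second starts by falling and ends by rising, while $h(w)$ turns from falling to rising only at the letter $1$. So $U$ falls from $a$ to $1$, passes through complete tents, and rises from $1$ to $b$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:bw}, $w$ is perfectly clustering if and only if it has no conflict with itself. By Lemma~\ref{lem:tent}, this holds if and only if $h(w)$ has no proper conflict with itself. By Proposition~\ref{prop:hom}(1), this holds if and only if $M(h(w),\lambda)=B_{\varphi(w),1,\lambda}$ is a brick.
\end{proof}

\section{Compatible band bricks}

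\subsection{Centres of symmetry}
A \newword{centre} of a profile $x$ of length $r$ is a position $p\in\bZ/r\bZ$ such that $x_{p-t}=x_{p+t}$ for all $t$. Its \newword{height} is $x_p$.

\begin{lemma}\label{lem:centres}
A profile $x$ that has no proper conflict with itself has two distinct centres.
\end{lemma}

\begin{proof}
Let $r$ be the length of $x$, and let $\widetilde x$ be its reversal, which also has no proper conflict with itself. Let $N(u)$ and $\widetilde N(u)$ count the positions modulo $r$ at which a word $u$ occurs in $x$ and in $\widetilde x$. We show by induction that $N=\widetilde N$ on words of each length $\ell\ge2$. For $\ell=2$, this holds because $x$ steps from $i$ to $i+1$ as often as it steps from $i+1$ to $i$.

Assume the claim for $\ell$, and let $u$ have length $\ell-1\geq 1$. List the pairs of letters $(a,b)$, repeating each $N(aub)$ times. Sort the list by increasing $a$, breaking ties by decreasing $b$. As there is no conflict with core $u$, the second entries weakly decrease along the whole list. The list is therefore determined by the multiset of its first entries and that of its second entries, that is, by the numbers $N(au)$ and $N(ub)$. The same applies to $\widetilde x$, so the two lists coincide. This proves the claim for $\ell+1$.

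In particular $N(\widetilde x)=\widetilde N(\widetilde x)>0$, so $\widetilde x$ is conjugate to $x$. Hence there is an integer $e$ with $x_{e-p}=x_p$ for all $p$. Any such $e$ is even, since otherwise $p=(e-1)/2$ would give $x_{p+1}=x_p$. The integer $e+r$ has the same property. So $e/2$ and $(e+r)/2$ are centres, and they are distinct modulo $r$.
\end{proof}

\subsection{The largest compatible set}\label{ssec:max}

\begin{proposition}\label{prop:count}
Let $\mathcal F$ be a set of pairwise non-conjugate profiles, none of which has a proper conflict with itself or with another. Then the centres of the members of $\mathcal F$ all have different heights. Consequently, $|\mathcal F|\le\lfloor n/2\rfloor$.
\end{proposition}

\begin{proof}
Let $x,y\in\mathcal F$ have centres $p,q$ of the same height. Suppose that $x_{p+t}\ne y_{q+t}$ for some $t>0$, and take the least such $t$. Put $a=x_{p+t}$ and $a'=y_{q+t}$. By symmetry about the centres, $x$ and $y$ have factors $aua$ and $a'ua'$ with the same word $u$ of length $2t-1$. This is a proper conflict of one of $x,y$ with the other, which is excluded.

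So $x_{p+t}=y_{q+t}$ for all $t\ge0$, and by symmetry for all $t\in\bZ$. This forces $x=y$ and $p=q$. Finally, Lemma~\ref{lem:centres} provides $2|\mathcal F|$ centres, and there are only $n$ heights.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
Band bricks from distinct families have non-conjugate profiles. If the bricks are pairwise compatible, then by Proposition~\ref{prop:hom} these profiles satisfy the hypothesis of Proposition~\ref{prop:count}. This gives the upper bound.

The $\lfloor n/2\rfloor$ two-letter profiles $12,\ 34,\ 56,\dots$ attain it. In each of them a non-empty factor determines its neighbouring letters, so each defines a brick. These bricks have disjoint supports and are therefore compatible.
\end{proof}

\begin{remark}\label{rem:odd}
The proof gives more than the bound. The reflection $p\mapsto e-p$ of $\bZ/r\bZ$ preserves heights, and its only fixed points are the two centres. Hence the dimension vector of a band brick is odd at exactly two vertices, namely the heights of its centres. For compatible band bricks from distinct families, these pairs of vertices are disjoint.
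\end{remark}

\subsection{Lapointe's conjecture}\label{ssec:lapointe}
The \newword{standard permutation} of a word $W=W_1\cdots W_L$ is the permutation $\sigma$ of $\{1,\dots,L\}$ such that
\begin{equation}\label{eq:st}
\sigma(i)<\sigma(j)\iff W_i<W_j,\ \text{ or }\ W_i=W_j\text{ and }i<j .
\end{equation}
The multiset $\Phi(W)$ has one conjugacy class for each cycle of $\sigma^{-1}$, obtained by reading the letters $W_i$ around that cycle.

\begin{proof}[Proof of Corollary~\ref{cor:words}]
Let $W=n^{a_n}\cdots2^{a_2}$. Reading along $\sigma$ instead of $\sigma^{-1}$ reverses each word and does not change the number of distinct classes, so we read along $\sigma$. By \eqref{eq:st}, $\sigma$ preserves the order of two positions that carry the same letter.

The words obtained are primitive. Indeed, suppose that the word of a cycle has a period $d$ smaller than the length of the cycle, and let $i$ be the least element of the cycle. Then $i<\sigma^d(i)$, and these two positions read the same letters forever. This gives $i<\sigma^d(i)<\sigma^{2d}(i)<\cdots$, which is absurd.

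These words also have no conflicts, with themselves or with each other. Suppose that we read $aub$ from $i$ and $a'ub'$ from $j$, with $a<a'$. Then $\sigma(i)<\sigma(j)$, and the order is preserved while we read $u$. So $\sigma^{|u|+1}(i)<\sigma^{|u|+1}(j)$. Since $W$ is weakly decreasing, $b\ge b'$.

Choose one word from each distinct class and apply $h$. By Lemma~\ref{lem:tent}, the resulting profiles satisfy the hypothesis of Proposition~\ref{prop:count}. There are thus at most $\lfloor n/2\rfloor=\lceil(n-1)/2\rceil$ of them.
\end{proof}

\section{Example: two letters \texorpdfstring{$(n=3)$}{(n=3)}}

On the alphabet $\{2,3\}$, a conflict is a pair of factors $2u2$ and $3u3$. Lemma~\ref{lem:bw} then becomes the familiar balance condition for conjugates of Christoffel words.

The Christoffel word $223$ has profile $\underline{1}2\,1\,2\,1232$, where position $0$ is underlined. Its centres are the positions $2$ and $6$, of heights $1$ and $3$. The corresponding brick has dimension vector $(3,4,1)$, in agreement with Remark~\ref{rem:odd}. Only the height $2$ remains free, so no band brick from another family is compatible with it.

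The word $2233$ has the conflict $22$, $33$. Its profile is $x=12\,12\,1232\,1232$, and \eqref{eq:core} gives the core $212$. This core occurs between two $1$'s at positions $1,2,3$, and between two $3$'s at positions $7,8,9$. The map
\[
\epsilon_1\mapsto\epsilon_7,\qquad\epsilon_2\mapsto\epsilon_8,\qquad\epsilon_3\mapsto\epsilon_9,
\]
which vanishes on the other basis vectors, is a non-scalar endomorphism of $M(x,\lambda)$.

\end{document}
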